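\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\bx}{\textnormal{Box}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title{Unavoidable simplices in integrally closed lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schepers and Van Langenhoven asked whether every integrally closed lattice polytope has a box unimodal triangulation. We show that the answer is no, even for reflexive polytopes and even if nonregular triangulations are allowed. More generally, integral closedness gives little control over the simplices of a triangulation. Already in dimension three it does not bound the volumes that are needed, and every finite abelian group is the group of a simplex that no regular triangulation of a suitable integrally closed polytope can avoid.
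\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

All polytopes in this paper are \textit{lattice polytopes}, and volumes are normalized so that a unimodular simplex has volume 1. A polytope $P$ is \textit{integrally closed} if, for all $k\geqslant 1$, each lattice point of $kP$ splits into a sum of $k$ lattice points of $P$. A \textit{triangulation} of $P$ is a simplicial complex with support $P$ whose vertices are lattice points; it need not use all of them. It is \textit{regular} if its maximal simplices are the domains of linearity of a convex function on $P$.

For $v\in\R^d$ write $\overline{v}=(v,1)$, and let $u$ be the last coordinate on $\R^{d+1}$. A lattice simplex $S=\langle v_0,\ldots,v_r\rangle$ has an open box and a \textit{box polynomial},
\[ \bx(S)=\Big\{\sum_{i=0}^r\lambda_i\overline{v_i} \ \Big|\ 0<\lambda_i<1\Big\},\qquad B_S(t)=\sum_{v\in\bx(S)\cap\Z^{d+1}}t^{u(v)}. \]
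The \textit{group} of $S$ is the lattice of integer points in the linear span of the $\overline{v_i}$, modulo the subgroup generated by the $\overline{v_i}$. Its order is the volume of $S$. Following Schepers and Van Langenhoven \cite{SVL}, we call $S$ \textit{box unimodal} if the coefficients of $t,\ldots,t^r$ in $B_S(t)$ form a unimodal sequence. A triangulation is \textit{box unimodal} if it is regular and all its faces are box unimodal.

These notions come from Ehrhart theory. Let $P$ be reflexive and let $\T$ be a triangulation of $\partial P$. Musta\c{t}\u{a} and Payne \cite{MP} expressed the numerator of the Ehrhart series of $P$ as
\begin{equation}\label{MPformula}
\delta(P,t)=\sum_{S\in\T}B_S(t)\,h_S(t),
\end{equation}
where $h_S(t)$ is the $h$-polynomial of the link of $S$. If $\T$ is box unimodal, then all the terms are unimodal and symmetric about the same centre, and so $\delta(P,t)$ is unimodal. This led to the following question \cite[Question 4.5]{SVL}.

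\begin{Quest}\label{MainQuestion}
Can every integrally closed polytope be triangulated in a box unimodal way\,?
\end{Quest}

A stronger version \cite[Question 4.8]{SVL} asks for a regular triangulation in which every $B_S(t)$ is concentrated in its middle degree. Both versions express the hope that an integrally closed polytope is never far from having a unimodular triangulation.

The unimodality problem behind these questions has since been settled. Adiprasito, Papadakis and Petrotou \cite{APP} proved by algebraic methods that integrally closed reflexive polytopes have unimodal $\delta$-vectors, a result first announced together with Steinmeyer. Ferroni \cite{Ferroni} showed that this fails without reflexivity. Neither result decides Question~\ref{MainQuestion}; in particular, Ferroni's polytopes have regular unimodular triangulations. It has also long been known that an integrally closed polytope may fail to have a regular unimodular triangulation \cite{OH}, a unimodular triangulation \cite{KS}, or a unimodular cover \cite{BG}. See \cite{BGS} for an earlier example among cones and \cite{HPPS} for a survey. But Question~\ref{MainQuestion} tolerates many nonunimodular simplices. It has a positive answer for all lattice polytopes of dimension at most 4, and for the polytope of \cite{BG} as well \cite[\S 4]{SVL}.

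We answer both versions of the question negatively. In Section~\ref{section2} we show that, for every $N$, there is an integrally closed 3-polytope all of whose triangulations contain a tetrahedron of volume greater than $N$ (Theorem~\ref{ThmDim3}). In Section~\ref{section3} we turn large volumes into gaps in box polynomials. This gives, in every dimension $d\geqslant 51$, an integrally closed polytope in which every triangulation, regular or not, has a face that is not box unimodal. The number of peaks of the offending box polynomial can be forced to be arbitrarily large (Theorem~\ref{ThmMain}). In Section~\ref{section4} a different argument prescribes the offending face exactly. The 5-dimensional simplex with box polynomial $t^2+t^4$ occurs in every regular triangulation of a suitable integrally closed polytope (Theorem~\ref{ThmExact}), and every finite abelian group can be forced in the same way (Corollary~\ref{CorGroups}). In Section~\ref{section5} we carry the results of Sections~\ref{section3} and~\ref{section4} over to boundaries of integrally closed reflexive polytopes. We do not determine the smallest dimension of a counterexample, which lies between 5 and 51.

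Three of our tools are borrowed. The polytopes of Section~\ref{section2} are lattice segmental fibrations, which were used in \cite{BDGM} to produce gaps in very ample polytopes. The construction of Section~\ref{section3} is a lattice version of the one-point suspension, that is, of repeating a vector in a Gale diagram (see \cite{DRS}). The passage to reflexive polytopes is the wedge construction of Haase and Melnikov \cite{HM}.

\section{Integrally closed polytopes of dimension three}\label{section2}

Every lattice polygon has a unimodular triangulation. In this section we show that one dimension higher no bound on the volumes survives, even for integrally closed polytopes with eight vertices and lattice width one.

Fix an integer $n\geqslant 1$ and use coordinates $(x,y,z)$ on $\R^3$. Put
\begin{align*}
a_-&=(-1,0,n), & a_i&=(0,0,i), & a_+&=(1,0,0),\\
b_-&=(-1,1,-1), & b_i&=(0,1,i), & b_+&=(1,1,n+1),
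\end{align*}
where $0\leqslant i\leqslant n$. The points $a_\pm,a_i$ are the lattice points of a parallelogram $\cA$ in the plane $y=0$. The points $b_\pm,b_i$ are the lattice points of a parallelogram $\cB$ in the plane $y=1$. We define
\[ P_n=\conv(\cA\cup\cB). \]
This polytope has no other lattice points. It is preserved by the involution
\[ \sigma(x,y,z)=(-x,y,n-z), \]
which exchanges $a_-$ with $a_+$, $b_-$ with $b_+$, $a_i$ with $a_{n-i}$ and $b_i$ with $b_{n-i}$.

\begin{Lem}\label{PnClosed}
The polytope $P_n$ is integrally closed.
\end{Lem}

\begin{proof}
If $P$ has dimension $d\geqslant 2$, then the lattice points of the cone over $P$ are generated by those of height at most $d-1$ \cite[\S 1.3]{BGT}. So lattice polygons are integrally closed, and for $P_n$ we only have to consider $2P_n$. Its lattice points lie in $2\cA$, in $2\cB$ or in $\cA+\cB$, and only the last case needs an argument.

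Fix an integer value of $x$. The upper and lower boundaries of $\cA$ and $\cB$ are graphs of piecewise linear functions of $x$, with breakpoints at integers and integer values there. Hence the largest and the smallest value of $z$ on the corresponding slice of $\cA+\cB$ are attained at sums of lattice points. It remains to see that the $z$-coordinates of these sums are consecutive integers. They are as follows.
\[
\begin{array}{c|l|l}
x & \text{sums} & \text{values of } z\\ \hline
-2 & a_-+b_- & n-1\\
-1 & a_i+b_-;\quad a_-+b_i & -1,\ldots,n-1;\quad n,\ldots,2n\\
0 & a_++b_-;\quad a_i+b_j;\quad a_-+b_+ & -1;\quad 0,\ldots,2n;\quad 2n+1
\end{array}
\]
The cases $x=1$ and $x=2$ follow by applying $\sigma$.
\end{proof}

In the row $x=-1$ the two intervals of values only just meet. We now look at the point halfway between them,
\[ c=\tfrac12\big(-1,\,1,\,n-\tfrac12\big)\in P_n. \]

\begin{Lem}\label{GapLemma}
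Let $S\subseteq P_n$ be a lattice tetrahedron that contains $c$. Then $S=\langle a_-,a,b_-,b\rangle$ with $a\in\{a_0,\ldots,a_n,a_+\}$ and $b\in\{b_0,\ldots,b_n,b_+\}$. The number of lattice points of the form $(-1,1,z,2)$ in $\bx(S)$ is
\begin{enumerate}
\item at least $n-s+t$ if $a=a_s$ and $b=b_t$, and
\item at least $\lceil n/2\rceil$ if $a=a_+$ or $b=b_+$.
\end{enumerate}
\end{Lem}

\begin{proof}
The vertices of $S$ lie in $\cA\cup\cB$, so $2c=\alpha+\beta$ with $\alpha\in S\cap\cA$ and $\beta\in S\cap\cB$. The $x$-coordinates of $\alpha$ and $\beta$ are at least $-1$ and add up to $-1$, so both lie in $[-1,0]$. If $x(\alpha)=0$, then $\beta=b_-$ and $z(\alpha+\beta)\leqslant n-1$. If $x(\alpha)=-1$, then $\alpha=a_-$, $x(\beta)=0$ and $z(\alpha+\beta)\geqslant n$. Both are impossible, so $x(\alpha)$ and $x(\beta)$ lie strictly between $-1$ and $0$. Therefore $a_-$ is a vertex of $S$, and $S$ has a second vertex in $\cA$. The same holds for $b_-$ and $\cB$. This proves the first claim.

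To treat all cases at once, put $s=n/2$ if $a=a_+$ and $t=n/2$ if $b=b_+$. For $0<\xi<1$, the points
\[ \big(\xi-1,\,0,\,n+\xi(s-n)\big)\quad\text{and}\quad\big(-\xi,\,1,\,-1+(1-\xi)(t+1)\big) \]
lie in the relative interiors of the edges $\langle a_-,a\rangle$ and $\langle b_-,b\rangle$ respectively. Adding them shows that $(-1,1,z,2)\in\bx(S)$ for $z=\xi(s-1)+(1-\xi)(n+t)$, that is, whenever
\[ s-1<z<n+t. \]
In case (1) there are $n-s+t$ such integers. If $a=a_+$, they include $\lfloor n/2\rfloor,\ldots,n-1$. If $b=b_+$, they include $n,\ldots,n+\lceil n/2\rceil-1$.
\end{proof}

\begin{Thm}\label{ThmDim3}
Every triangulation of the integrally closed polytope $P_n$ contains a tetrahedron $S$ with two vertices in $\cA$ and two in $\cB$, such that $\bx(S)$ contains $\lceil n/2\rceil$ lattice points that differ only in their $z$-coordinate. In particular, $S$ has volume at least $\lceil n/2\rceil+1$.
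\end{Thm}

\begin{proof}
Let $\T$ be a triangulation, and choose tetrahedra $S$ and $S'$ of $\T$ containing $c$ and $\sigma(c)$ respectively. We apply Lemma~\ref{GapLemma} to $S$ and to $\sigma(S')$. If case (2) occurs for one of them, we are done. Otherwise
\[ S=\langle a_-,a_s,b_-,b_t\rangle\quad\text{and}\quad S'=\langle a_+,a_{s'},b_+,b_{t'}\rangle, \]
and their boxes contain at least $n-s+t$ and $n+s'-t'$ points of the required kind.

The segments $\langle a_s,b_t\rangle$ and $\langle a_{s'},b_{t'}\rangle$ are edges of $\T$, and both lie in the plane $x=0$. They cannot cross, so $(s-s')(t-t')\geqslant 0$. As $|s-s'|\leqslant n$ and $|t-t'|\leqslant n$, this gives $|(t-t')-(s-s')|\leqslant n$. Hence
\[ (n-s+t)+(n+s'-t')=2n+(t-t')-(s-s')\geqslant n, \]
and one of the two numbers is at least $\lceil n/2\rceil$. Finally, distinct lattice points of the box give distinct nonzero elements of the group of the tetrahedron.
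\end{proof}

\begin{Ex}
The polytope $P_1$ is integrally closed, its only lattice points are its eight vertices, and it has no unimodular triangulation. Each of $c$ and $\sigma(c)$ lies in exactly one unimodular tetrahedron, but these two tetrahedra use different diagonals of the square with vertices $a_0,a_1,b_0,b_1$.
\end{Ex}

\section{Box unimodal triangulations}\label{section3}

The tetrahedra of Theorem~\ref{ThmDim3} are still box unimodal, because all lattice points in their boxes have height 2. In this section we change the height function so that these points are pulled apart. The price is an increase in dimension.

\subsection{Splitting the generators of a cone}

Let $M$ be a lattice of rank $r$ and let $C\subseteq M\otimes\R$ be a pointed rational cone of dimension $r$. Let $V$ be a finite set of nonzero generators of the monoid $C\cap M$, and let $w:M\to\Z$ be a linear form that is positive on $V$. We replace each $p\in V$ by $w(p)$ vectors with sum $p$. Put
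\[ I=\{(p,i)\mid p\in V,\ 2\leqslant i\leqslant w(p)\}. \]
In $M\oplus\Z^I$, let $e_{p,i}$ for $(p,i)\in I$ be the unit vectors of $\Z^I$, and put
\[ e_{p,1}=p-\sum_{i=2}^{w(p)}e_{p,i}. \]
The linear form $h(v,\nu)=w(v)+\sum_{(p,i)\in I}\nu_{p,i}$ takes the value 1 on all these vectors. So
\[ P(V,w)=\conv\{e_{p,i}\mid p\in V,\ 1\leqslant i\leqslant w(p)\} \]
is a lattice polytope of dimension $r-1+|I|$ in the hyperplane $h=1$. Since it already sits at height one, boxes of its simplices are formed in $M\oplus\Z^I$, with $h$ in the role of $u$.

\begin{Prop}\label{SplitClosed}
The polytope $P(V,w)$ is integrally closed, and its lattice points are the $e_{p,i}$.
\end{Prop}

\begin{proof}
Let $(v,\nu)=\sum\lambda_{p,i}e_{p,i}$ be a lattice point, with real $\lambda_{p,i}\geqslant 0$. Then
\[ v=\sum_{p\in V}\lambda_{p,1}\,p\qquad\text{and}\qquad\nu_{p,i}=\lambda_{p,i}-\lambda_{p,1}. \]
The integer $c_p=\max(0,-\nu_{p,2},\ldots,-\nu_{p,w(p)})$ is at most $\lambda_{p,1}$, so $v-\sum c_pp$ lies in $C\cap M$. Hence $v=\sum k_pp$ with integers $k_p\geqslant c_p$. It follows that
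\[ (v,\nu)=\sum_{p\in V}k_p\,e_{p,1}+\sum_{(p,i)\in I}(\nu_{p,i}+k_p)\,e_{p,i}, \]
where all coefficients are nonnegative integers. Their sum is $h(v,\nu)$, which proves both claims.
\end{proof}

\begin{Lem}\label{SplitFace}
Let $C'$ be a face of $C$ such that $w=1$ on $V\cap C'$. Then $\conv(V\cap C')$ is a face of $P(V,w)$.
\end{Lem}

\begin{proof}
Take a linear form $\psi$ that vanishes on $C'$ and is positive on $C\setminus C'$. Extend it by $\psi(e_{p,i})=\psi(p)/w(p)$ for $(p,i)\in I$. The same formula then holds for $i=1$. So $\psi$ is nonnegative on $P(V,w)$, and $\psi(e_{p,i})=0$ exactly when $p\in C'$. In that case $i=1$ and $e_{p,1}=p$.
\end{proof}

Now let $P\subseteq\R^d$ be integrally closed of dimension $d$. We take $M=\Z^{d+1}$ and $V=\{\overline{p}\mid p\in P\cap\Z^d\}$, so that $C$ is the cone over $P$. We identify $p$ with $\overline{p}$ and write $P^w$ for $P(V,w)$. For a lattice simplex $S\subseteq P$ we put
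\[ S^w=\conv\{e_{p,i}\mid p\text{ a vertex of }S,\ 1\leqslant i\leqslant w(p)\}. \]

\begin{Prop}\label{Transfer}
For every triangulation $\T'$ of $P^w$ there is a triangulation $\T$ of $P$ such that, for all $S\in\T$, the simplex $S^w$ belongs to $\T'$ and
\[ B_{S^w}(t)=\sum_{v\in\bx(S)\cap\Z^{d+1}}t^{w(v)}. \]
\end{Prop}

\begin{proof}
If $I$ is empty, then $w=u$ and there is nothing to prove. Otherwise let $\pi$ be the projection onto $M\otimes\R$ and let $F=\conv\{e_{p,i}\mid (p,i)\in I\}$. This simplex is the face of $P^w$ on which $u\circ\pi$ vanishes. Its only lattice points are its vertices, so $F\in\T'$.

The linear span of $F$ is the kernel of $\pi$. The simplices of $\T'$ that contain $F$ cover a neighbourhood in $P^w$ of any relative interior point of $F$. So the cones over them project to a simplicial fan whose support is the image of the cone over $P^w$, which is $C$. The rays of this fan are spanned by vectors $\pi(e_{p,1})=\overline{p}$. Thus the fan is the cone over a triangulation $\T$ of $P$. For $S\in\T$, the simplex spanned by $F$ and by the $e_{p,1}$ with $p$ a vertex of $S$ belongs to $\T'$, and $S^w$ is one of its faces.

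Consider a point $\sum\lambda_{p,i}e_{p,i}$ of the box of $S^w$, so that $0<\lambda_{p,i}<1$. It is a lattice point if and only if $v=\sum\lambda_{p,1}\overline{p}$ is a lattice point and all differences $\lambda_{p,i}-\lambda_{p,1}$ are integers. The second condition means that $\lambda_{p,i}=\lambda_{p,1}$ for all $i$. The point is then $(v,0)$, and its height is $w(v)$.
\end{proof}

We can now answer Question~\ref{MainQuestion}.

\begin{Thm}\label{ThmMain}
For every $n\geqslant 1$ there is an integrally closed polytope $Q_n$ of dimension $2n^2+8n+9$ with the following property. Every triangulation of $Q_n$ has a face whose box polynomial contains only even powers of $t$, and at least $\lceil n/2\rceil$ different ones.
\end{Thm}

\begin{proof}
Let $w(x,y,z,u)=2y+2z+u$. Its values on the lattice points of $P_n$, placed at height $u=1$, are
\[
\begin{array}{c|cccccc}
p & a_- & a_i & a_+ & b_- & b_i & b_+\\ \hline
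w(p) & 2n+1 & 2i+1 & 1 & 1 & 2i+3 & 2n+5
\end{array}
\]
They are positive, and
\[ |I|=\sum_p\big(w(p)-1\big)=2n+n(n+1)+(n+1)(n+2)+(2n+4)=2n^2+8n+6. \]
By Lemma~\ref{PnClosed} and Proposition~\ref{SplitClosed}, the polytope $Q_n=P_n^w$ is integrally closed, of dimension $3+|I|$.

Given a triangulation $\T'$ of $Q_n$, take $\T$ as in Proposition~\ref{Transfer} and $S\in\T$ as in Theorem~\ref{ThmDim3}. Then $S^w\in\T'$. Since $S$ has two vertices in each of $\cA$ and $\cB$, both $y$ and $u-y$ lie strictly between 0 and 2 on $\bx(S)$. So every lattice point of $\bx(S)$ has $u=2$, and $w$ is even on it. Moreover, $w$ takes different values on points that differ only in their $z$-coordinate.
\end{proof}

\begin{Cor}\label{CorMain}
In every dimension $d\geqslant 51$ there is an integrally closed polytope all of whose triangulations have a face that is not box unimodal.
\end{Cor}

\begin{proof}
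The polytope $Q_3$ has dimension 51. The box polynomial provided by Theorem~\ref{ThmMain} has a zero coefficient between two positive ones. For $d>51$ take iterated lattice pyramids over $Q_3$. They are integrally closed, and their triangulations restrict to triangulations of the face $Q_3$.
\end{proof}

A polynomial concentrated in one degree is unimodal, so the stronger version of Question~\ref{MainQuestion} fails for these polytopes too.

\section{Prescribed simplices in regular triangulations}\label{section4}

Theorem~\ref{ThmMain} produces a bad face but does not say which one. For regular triangulations we can prescribe it. We start from a polytope in which one given simplex can be removed by a single flip, as in \cite[Remark 4.7]{SVL}. We then arrange many copies of this polytope so that the flips cannot all be made at once.

Fix $m\geqslant 2$. Let $M_0$ be the abelian group with generators $v_1,\ldots,v_{2m},p,q$ and the single relation
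\begin{equation}\label{circuit}
mp+mq=v_1+\cdots+v_{2m}.
\end{equation}
This is a lattice, and omitting any one $v_i$ from the generators leaves a basis. The generators lie in the hyperplane at height one for a linear form on $M_0$. We put
\[ D_m=\conv\{v_1,\ldots,v_{2m},p,q\}\qquad\text{and}\qquad S_m=\langle v_1,\ldots,v_{2m}\rangle. \]

\begin{Lem}\label{Gadget}
\begin{enumerate}
\item The polytope $D_m$ is integrally closed. Its lattice points are the $2m+2$ generators, and all of them are vertices.
\item The group of $S_m$ is $\Z/m\Z$, and $B_{S_m}(t)=t^2+t^4+\cdots+t^{2m-2}$.
\item Let $\T$ be a regular triangulation of $D_m$, defined by a convex function $f$. If $S_m\notin\T$, then
\[ mf(p)+mf(q)<f(v_1)+\cdots+f(v_{2m}). \]
\end{enumerate}
\end{Lem}

\begin{proof}
\begin{enumerate}
\item Write a lattice point of the cone over $D_m$ as a nonnegative real combination of the generators. Using (\ref{circuit}) we may make the coefficient of some $v_i$ zero and keep the others nonnegative. The remaining generators form a basis, so the coefficients are integers. No generator is a convex combination of the others, because both sides of (\ref{circuit}) involve at least two of them.
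\item An integer combination of the generators lies in the span of the $v_i$ exactly when $p$ and $q$ have the same coefficient. So the lattice in this span is generated by the $v_i$ and $p+q=\frac1m\sum v_i$. The lattice points of the box are $k(p+q)$ for $0<k<m$, of height $2k$.
\item Let $c=(p+q)/2$, which is also the barycentre of $S_m$. By (\ref{circuit}), the only lattice simplices in $D_m$ with $c$ in their relative interior are $S_m$ and $\langle p,q\rangle$. So $\langle p,q\rangle\in\T$ and $2f(c)=f(p)+f(q)$. By convexity, $2mf(c)\leqslant\sum f(v_i)$. If equality held, then $f$ would be affine on $S_m$, and $S_m$ would lie in a single simplex of $\T$. The $v_i$ are vertices of $D_m$, so they would be vertices of that simplex, and $S_m$ would belong to $\T$. \qedhere
\end{enumerate}
\end{proof}

\begin{Ex}
The simplex $S_3$ has dimension 5 and box polynomial $t^2+t^4$. It is lattice equivalent to the simplex of \cite[Example 4.3]{SVL}. By \cite[Proposition 4.4]{SVL}, no simplex of smaller dimension whose only lattice points are its vertices fails to be box unimodal.
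\end{Ex}

Next we glue copies of $D_m$ along vertices. Let $\Gamma=(\Z/3\Z)^{2m}$, and divide its standard basis into two sets $X$ and $Y$ of size $m$. We use two properties of this basis.
\begin{itemize}
\item For $\xi\in X$ and $\eta\in Y$, the sum $\xi+\eta$ is not in $X\cup Y\cup\{0\}$, and it determines $\xi$ and $\eta$.
\item A nonzero element of $\Gamma$ is a difference of two basis vectors in at most one way.
\end{itemize}
Consider the abelian group with generators $p_j,q_j$ for $j\in\Gamma$ and relations
\begin{equation}\label{relations}
mp_j+mq_j=\sum_{\xi\in X}p_{j+\xi}+\sum_{\eta\in Y}q_{j+\eta}\qquad(j\in\Gamma).
\end{equation}
Let $M$ be its quotient by the torsion subgroup. There is a linear form $w$ on $M$ that takes the value 1 on all $p_j$ and $q_j$, so these span a pointed cone $C$ of full dimension. Let $W_j$ consist of the $2m+2$ generators that occur in the $j$th relation. Matching this relation with (\ref{circuit}) defines a homomorphism $\iota_j:M_0\to M$.

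\begin{Lem}\label{Gluing}
For every $j\in\Gamma$, the set $W_j$ spans a face $C_j$ of $C$, and $\iota_j$ is an isomorphism from $M_0$ onto the lattice of points of $M$ in the linear span of $C_j$.
\end{Lem}

\begin{proof}
By translation we may take $j=0$, so that $W_0=\{p_0,q_0,p_\xi,q_\eta\mid\xi\in X,\ \eta\in Y\}$. For a function $\varphi:\Gamma\to\R$ put
\[ \psi_\varphi(p_j)=m\varphi(j)-\sum_{\eta\in Y}\varphi(j+\eta),\qquad \psi_\varphi(q_j)=-m\varphi(j)+\sum_{\xi\in X}\varphi(j+\xi). \]
These values respect the relations (\ref{relations}), because translations of $\Gamma$ commute. So $\psi_\varphi$ is a linear form on $M$, and it is integral if $\varphi$ is.

First let $\varphi$ be $-1/m$ on $X$, $1/m$ on $Y$ and zero elsewhere. The form $w+\psi_\varphi$ vanishes on $W_0$. If $j\notin X\cup\{0\}$, then $\varphi(j)\geqslant 0$, and $j+\eta\in Y$ for at most one $\eta\in Y$. So the value of $w+\psi_\varphi$ at $p_j$ is at least $1-1/m>0$. In the same way its value at $q_j$ is positive for $j\notin Y\cup\{0\}$. This proves that $W_0$ spans a face.

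For the second claim it suffices to show that the restriction $\Hom(M,\Z)\to\Hom(M_0,\Z)$ is surjective, since then $\iota_0$ is a split injection. We view $\Hom(M_0,\Z)$ as the group of integer functions on $W_0$ that respect the relation, and write $[p]$ for the indicator function of $p$. Taking for $\varphi$ the indicator functions of $\xi$, of $\eta$ and of $\xi+\eta$, we find that $\psi_\varphi$ restricts to
\[ [q_0]+m[p_\xi],\qquad -[p_0]-m[q_\eta]\qquad\text{and}\qquad [q_\eta]-[p_\xi] \]
respectively. With the first two we can reduce any element of $\Hom(M_0,\Z)$ to one that vanishes at $p_0$ and $q_0$. Its remaining values then add up to zero, so it is an integer combination of functions of the third kind.
\end{proof}

\begin{Thm}\label{ThmExact}
For every $m\geqslant 2$ there is an integrally closed polytope all of whose regular triangulations have a face that is lattice equivalent to $S_m$.
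\end{Thm}

\begin{proof}
Let $V$ be the minimal generating set of the monoid $C\cap M$. The polytope $P=P(V,w)$ is integrally closed by Proposition~\ref{SplitClosed}. By Lemmas~\ref{Gadget}(1) and~\ref{Gluing} we have $V\cap C_j=W_j$. Hence Lemma~\ref{SplitFace} shows that $\conv(W_j)$ is a face of $P$, and $\iota_j$ identifies this face with $D_m$.

Let $\T$ be a regular triangulation of $P$, defined by a convex function $f$. Suppose that $\T$ contains none of the simplices $\iota_j(S_m)$. Applying Lemma~\ref{Gadget}(3) to each face $\conv(W_j)$ gives
\[ mf(p_j)+mf(q_j)<\sum_{\xi\in X}f(p_{j+\xi})+\sum_{\eta\in Y}f(q_{j+\eta})\qquad\text{for all } j\in\Gamma. \]
When we sum over $j$, both sides become $m\sum_j\big(f(p_j)+f(q_j)\big)$. This is a contradiction.
\end{proof}

\begin{Cor}\label{CorGroups}
For every finite abelian group $G$ there is an integrally closed polytope all of whose regular triangulations have a face with group $G$.
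\end{Cor}

\begin{proof}
We may assume that $G=\bigoplus_{i=1}^k\Z/m_i\Z$ with $k\geqslant 1$ and all $m_i\geqslant 2$. Let $R_i$ be the polytope of Theorem~\ref{ThmExact} for $m_i$, placed at height one in a lattice $L_i$, and let $R$ be the convex hull of the $R_i$ in $\bigoplus L_i$. This join is integrally closed, and each of its lattice points lies in one of the faces $R_i$.

A regular triangulation of $R$ contains a copy $F_i\subseteq R_i$ of $S_{m_i}$ for each $i$. Let $x_i$ be the barycentre of $F_i$. A simplex of the triangulation that contains $(x_1+\cdots+x_k)/k$ contains every $x_i$, and hence every $F_i$. So the join of the $F_i$ belongs to the triangulation, and its group is $G$.
\end{proof}

\section{Integrally closed reflexive polytopes}\label{section5}

To apply formula (\ref{MPformula}) one only needs triangulations of the boundary of a reflexive polytope, and one might expect these to behave better. They do not. Recall that a polytope is \textit{reflexive} if it can be described by inequalities $\ell_i(x)\geqslant -1$ with integral linear forms $\ell_i$. Haase and Melnikov \cite{HM} realized every lattice polytope as a face of a reflexive one by repeated wedges. We check that this can be done without losing integral closedness.

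\begin{Lem}\label{Wedge}
Every integrally closed polytope $P$ of dimension $d\geqslant 1$ is lattice equivalent to a proper face of an integrally closed reflexive polytope.
\end{Lem}

\begin{proof}
Assume that $P\subseteq\R^d$ and let $Q=\{(x,k)\mid 1\leqslant k\leqslant d+2,\ x\in kP\}$. It has $P\times\{1\}$ as a facet, and it has an interior lattice point because $(d+1)P$ has one. If $(x,k)$ is a lattice point of $rQ$, then $r\leqslant k\leqslant r(d+2)$ and $x$ is a sum of $k$ lattice points of $P$. Dividing the summands into $r$ groups of sizes between 1 and $d+2$ shows that $Q$ is integrally closed.

After a translation, $Q$ is given by inequalities $\ell_i(x)\geqslant -c_i$ with integral linear forms $\ell_i$ and integers $c_i\geqslant 1$. If all $c_i$ equal 1, we are done. If, say, $c_1\geqslant 2$, consider the lattice polytope
\[ Q'=\{(x,y)\mid x\in Q,\ -1\leqslant y\leqslant\ell_1(x)+c_1-1\}. \]
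It has $Q\times\{-1\}$ as a facet. It is given by $y\geqslant -1$, by $\ell_1(x)-y\geqslant-(c_1-1)$ and by the inequalities with $i\geqslant 2$. So $\sum(c_i-1)$ has dropped by one.

Let $(x,y)$ be a lattice point of $rQ'$, and write $x=x_1+\cdots+x_r$ with lattice points $x_j\in Q$. Since $0\leqslant y+r\leqslant\sum_j(\ell_1(x_j)+c_1)$, we can write $y=y_1+\cdots+y_r$ with integers $-1\leqslant y_j\leqslant\ell_1(x_j)+c_1-1$. Thus $Q'$ is integrally closed, and we conclude by induction.
\end{proof}

\begin{Thm}\label{ThmReflexive}
There are integrally closed reflexive polytopes whose boundary has no box unimodal triangulation. More precisely:
\begin{enumerate}
\item For every $k\geqslant 2$ there is such a polytope $R$ for which every triangulation of $\partial R$ has a face whose box polynomial contains only even powers of $t$, and at least $k$ different ones.
\item For every $m\geqslant 3$ there is such a polytope $R$ for which every regular triangulation of $\partial R$ has a face that is lattice equivalent to $S_m$.
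\end{enumerate}
\end{Thm}

\begin{proof}
Apply Lemma~\ref{Wedge} to $Q_{2k-1}$ and to the polytope of Theorem~\ref{ThmExact}. A triangulation of $\partial R$ restricts to a triangulation of each proper face of $R$, and regularity is preserved by this restriction.
\end{proof}

\begin{Rem}
By \cite{APP}, the polytopes of Theorem~\ref{ThmReflexive} have unimodal $\delta$-vectors. So their unimodality cannot be obtained from (\ref{MPformula}) by choosing a triangulation in which all box polynomials are unimodal.
\end{Rem}

We end with two questions that our methods leave open. The first concerns the gap between Corollary~\ref{CorMain} and the positive answer in dimension at most 4.

\begin{Quest}
What is the smallest dimension of an integrally closed polytope without a box unimodal triangulation\,? Is it 5\,?
\end{Quest}

The proof of Theorem~\ref{ThmExact} uses that the presence of $S_m$ is decided by a single linear inequality. For a general simplex, several inequalities would have to be forced at the same time.

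\begin{Quest}
Let $S$ be a lattice simplex whose only lattice points are its vertices. Is there an integrally closed polytope all of whose regular triangulations contain a copy of $S$\,?
\end{Quest}

\end{document}
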